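\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{A Coding Approach to the Gowers--Long Problem:\\ Seven Edges on Eleven Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Long conjectured that a triple system in which no $e$ edges span at most $e+4$ vertices has $O(n^{2-\epsilon})$ edges, for some $\epsilon=\epsilon(e)>0$. For $e=7$ we construct such systems with $n^{1.803}$ edges, improving Vajpeyi's bound $n^{7/4-o(1)}$. The construction perturbs an algebraic triple system by a layered random code. It does not decide the conjecture.
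\end{abstract}

\section{Introduction}

This paper concerns how dense a triple system can be when all of its small parts are sparse. We combine polynomials over finite fields with random codes in Euclidean space to obtain a new lower bound for systems with no seven edges on eleven vertices.

\subsection{What is the Gowers--Long Problem?}

Let $f(n;v,e)$ be the largest number of edges in a $3$-uniform hypergraph on $n$ vertices in which no $e$ distinct edges span at most $v$ vertices. Brown, Erd\H{o}s and S\'os \cite{BES} introduced this function and conjectured that $f(n;e+3,e)=o(n^2)$ for every $e\geq3$. Ruzsa and Szemer\'edi \cite{RS} proved the case $e=3$. They also showed, using Behrend's sets \cite{Beh}, that $f(n;6,3)\geq n^{2-o(1)}$. Gowers and Long proposed that allowing one more vertex lowers the exponent.

\begin{conjecture}[{\cite[Conjecture 4.11]{GL}}]\label{conj}
For every $e$ there is an $\epsilon>0$ such that $f(n;e+4,e)=O(n^{2-\epsilon})$.
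\end{conjecture}

Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} obtained a power saving with $e+\lfloor\log_2e\rfloor+38$ in place of $e+4$. For seven edges, a theorem of S\'ark\"ozy and Selkow \cite{SS} gives $f(n;11,7)=o(n^2)$.

In the other direction, the deletion argument of \cite{BES} gives $f(n;11,7)=\Omega(n^{5/3})$. This was recently improved.

\begin{theorem}[Vajpeyi \cite{Vaj}]
$f(n;9,5)=\Omega(n^{5/3})$, and both $f(n;10,6)$ and $f(n;11,7)$ are at least $n^{7/4-o(1)}$.
\end{theorem}

Our main result is the following. All logarithms are natural.

\begin{theorem}\label{thm:main}
Let $\gamma=9/(80\log4)$ and $\theta=2-1/(5+\gamma)=1.8031\ldots$. There are linear tripartite $3$-uniform hypergraphs with $n$ vertices and at least $n^{\theta-o(1)}$ edges in which no seven edges span at most eleven vertices. In particular, $f(n;11,7)\geq n^{1.803}$ for all large $n$.
\end{theorem}

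This falls short of settling Conjecture \ref{conj}. It shows that if the conjecture holds for $e=7$, then $\epsilon<0.197$.

\subsection{The Coding Approach}

A linear triple system without triangles can have seven edges on eleven vertices in only two ways. It may contain a $3\times3$ grid. Otherwise it contains a grid in which one row and one column fail to meet, together with a seventh edge that bridges the gap. We call that edge a \emph{twin}.

An algebraic construction excludes these configurations by adding coordinates whose values are prescribed by polynomials. Every such coordinate lowers the density. In the construction we use, one prescribed coordinate protects four free ones, and this alone gives the exponent $9/5$.

We then add further free coordinates and protect them at almost no cost. Their value $a$ is encoded as an integer vector $\phi(a)$, which is used to shift one vertex of the edge in the old coordinates. The gap in an unclosed grid becomes a signed sum of six codewords. For a suitable code this sum is not orthogonal to one of a few vectors determined by the edge next to the gap. To rule out a twin it is therefore enough to fix a bounded number of inner products. We superpose codes of amplitudes $1,4,16,\ldots$, which lets the new coordinates contribute a fixed power of $n$.

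\subsection{Outline and Comparison to \textit{Extremal Bounds for the Gowers--Long Problem through Norm Graphs} \cite{Vaj}}

Section \ref{sec:config} reduces the problem to grids and twins. The cases of five and six edges are known \cite{FS,Vaj}, and we include their short proofs. Section \ref{sec:hex} recalls the correspondence between grids and hexagons from \cite{FR,Vaj}.

Section \ref{sec:alg} contains the algebraic part. The norm form, and its twist by a cube, are taken from \cite{Vaj}. The edges there are arithmetic progressions, so every grid closes. Our edges are not progressions, and this makes room for a second cube. Nonlinear edges were used to exclude grids by Gishboliner and Shapira \cite{GS}.

Section \ref{sec:code} constructs the code, in the manner of superposition coding \cite{Cov}. Section \ref{sec:system} defines the triple system and proves Theorem \ref{thm:main}. The device of keeping grids from closing by feeding a function of one coordinate into another is due to Kong, Shangguan and Wang \cite{KSW}, who use a cubic polynomial for it. What is new here is that the function is a code, so that the gap it creates can be recognized from a single edge.

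\section{Notation}

A \emph{system} is a $3$-uniform hypergraph with vertex classes $V_0,V_1,V_2$ in which every edge has one vertex in each class. We write $E[k]$ for the vertex of the edge $E$ in $V_k$. A system is \emph{linear} if distinct edges share at most one vertex. A \emph{triangle} consists of three edges meeting pairwise in three distinct vertices.

For $i,j\in\{0,1,2\}$ we write $i\oplus j$ for the integer in $\{0,1,2\}$ congruent to $i+j$ modulo $3$. The usual inner product of integer vectors is $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_\infty$ is the largest absolute value of an entry.

\section{Configurations}\label{sec:config}

In this section all edges belong to a linear system with no triangle.

\begin{lemma}\label{lem:once}
If two distinct edges $E,F$ intersect, then every other edge contains at most one vertex of $E\cup F$.
\end{lemma}
\begin{proof}
Suppose another edge contains two. By linearity one lies in $E\setminus F$ and the other in $F\setminus E$, so the three edges form a triangle.
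\end{proof}

\begin{definition}
Six distinct edges, called \emph{rows} $R_0,R_1,R_2$ and \emph{columns} $C_0,C_1,C_2$, form a \emph{grid} if
\begin{equation}\label{eq:grid}
R_i[i\oplus j]=C_j[i\oplus j]
\end{equation}
for all $i,j$. They form an \emph{open grid} if they span ten vertices and \eqref{eq:grid} fails for exactly one pair $(i_0,j_0)$. In that case put $k=i_0\oplus j_0$, and call $R_{i_0}[k]$ and $C_{j_0}[k]$ the \emph{ends}.

A \emph{twin} of an open grid is a seventh edge $E'$ with the following property. For some $E\in\{R_{i_0},C_{j_0}\}$ and some $l\neq k$, we have $E'[l]=E[l]$, and $E[k],E'[k]$ are the two ends.
\end{definition}

\begin{lemma}\label{lem:six}
Six edges spanning at most ten vertices form a grid or an open grid.
\end{lemma}
\begin{proof}
If they span exactly ten vertices, some vertex has degree one, because $18<20$. So in every case we can set aside an edge $F$ such that the other five span at most nine vertices.

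Suppose three of these five share a vertex. Their union has seven vertices, and by Lemma \ref{lem:once} each of the other two edges has at least two vertices outside it. At most two such vertices exist, which contradicts linearity.

So among the five edges all degrees are at most two, and at least $15-9=6$ vertices have degree two. The intersection graph of the five edges thus has at least six edges and no triangle. By Mantel's theorem it is $K_{2,3}$. Hence there are three pairwise disjoint rows, covering all nine vertices, and two disjoint columns, each meeting every row.

Call one column $C_0$, and number the rows so that $R_i$ meets $C_0$ in $V_i$. The other column meets $R_i$ in $V_{\pi(i)}$, where $\pi$ is a permutation without fixed points. So $\pi(i)=i\oplus j$ for some $j\in\{1,2\}$, and we call this column $C_j$. Put $j_0=3-j$. The vertices on neither column are the three vertices $R_i[i\oplus j_0]$, one in each class.

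The edge $F$ contains at least two of the nine vertices. None of them lies on a column: otherwise we could apply Lemma \ref{lem:once} to that column and the row through another of them. Put $C_{j_0}=F$. If $F$ contains all three vertices $R_i[i\oplus j_0]$, we have a grid. Otherwise its third vertex is new, and we have an open grid.
\end{proof}

\begin{lemma}\label{lem:seven}
If seven edges span at most eleven vertices, then the system contains a grid, or an open grid with a twin.
\end{lemma}
\begin{proof}
Since $21<22$, we can set aside an edge $E'$ such that the other six span at most ten vertices. By Lemma \ref{lem:six} we may assume that they form an open grid. Then $E'$ contains two of its vertices, say $x$ and $y$. By Lemma \ref{lem:once},
\begin{equation}\label{eq:only}
\text{if one of $x,y$ lies on $R_i$ and the other on $C_j$, then $(i,j)=(i_0,j_0)$.}
\end{equation}

Every vertex other than the ends lies on both a row and a column. If neither $x$ nor $y$ were an end, \eqref{eq:only} would put both on $R_{i_0}$, contrary to linearity. So we may assume that $x$ is an end. Then $y$ lies in a class $V_l$ with $l\neq k$, and is not an end. If $x=R_{i_0}[k]$, then \eqref{eq:only} gives $y\in C_{j_0}$. If $x=C_{j_0}[k]$, it gives $y\in R_{i_0}$. In both cases $E'$ is a twin.
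\end{proof}

\section{Hexagons}\label{sec:hex}

Let $G$ be an abelian group of odd order.

\begin{definition}
A \emph{hexagon} in $G$ is a tuple $h=(c;d_0,d_1,d_2)$ with $d_0+d_1+d_2=0$. Its \emph{values} are the six elements $c\pm d_j$. It is \emph{trivial} if every $d_j$ is zero. If $\psi$ maps these values to an abelian group, we put
\[\partial\psi(h)=\sum_{j=0}^2\bigl(\psi(c+d_j)-\psi(c-d_j)\bigr).\]
\end{definition}

Permuting the $d_j$, or negating all of them, changes $\partial\psi(h)$ by at most a sign. These operations can bring any chosen value to the position $c+d_0$.

\begin{lemma}\label{lem:hex}
Suppose $y_i,s_i,z_j,t_j\in G$ satisfy $y_i+(i\oplus j)s_i=z_j+(i\oplus j)t_j$ for all $i,j\in\{0,1,2\}$. Then there is a hexagon with $t_j=c+d_j$ and $(s_0,s_1,s_2)=(c-d_1,c-d_0,c-d_2)$.
\end{lemma}
\begin{proof}
Take the alternating sums of the equations with $(i,j)$ in $\{0,1\}\times\{0,1\}$, in $\{0,1\}\times\{0,2\}$ and in $\{0,2\}\times\{0,1\}$. This eliminates the $y_i$ and $z_j$, and leaves
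\[s_0+t_1=s_1+t_0,\qquad 2s_0+s_1=t_0+2t_2,\qquad s_0+2s_2=2t_0+t_1.\]
Define $c$ by $2c=s_0+t_1$, and put $d_j=t_j-c$. Then $s_0=c-d_1$ and $s_1=c-d_0$. The second equation becomes $2(d_0+d_1+d_2)=0$, and the third then gives $s_2=c-d_2$.
\end{proof}

Call $A\subseteq\Z/M\Z$ a \emph{Behrend set} if every solution of $x_1+x_2+x_3=3x_4$ in $A$ is constant. Taking $x_3=x_4$ shows that the same then holds for $x_1+x_2=2x_3$.

\begin{lemma}[Behrend \cite{Beh}]\label{lem:behrend}
As $M\to\infty$, the group $\Z/M\Z$ contains a Behrend set of size $M^{1-o(1)}$.
\end{lemma}
\begin{proof}
Let $r=\lfloor\sqrt{\log M}\rfloor$ and $L=\lfloor M^{1/r}/3\rfloor$. Some sphere about the origin contains at least $L^r/(rL^2)$ points of $\{0,\ldots,L-1\}^r$. Read these points as integers in base $3L$. A sum of three of them has no carries and is less than $M$. So a solution modulo $M$ is a solution in vectors, and it is constant by strict convexity.
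\end{proof}

\begin{lemma}\label{lem:distinct}
Let $M$ be odd. If a nontrivial hexagon has its values in a Behrend set $A\subseteq\Z/M\Z$, then every $d_j$ is nonzero and the six values are distinct.
\end{lemma}
\begin{proof}
If $d_0=0$, then $c-d_1,c,c+d_1\in A$, so $d_1=0$ and the hexagon is trivial. By symmetry every $d_j$ is nonzero. It follows that $d_i+d_j\neq0$ for all $i,j$, so $c+d_i\neq c-d_j$.

It remains to exclude, say, $d_0=d_1=d$. In that case $d_2=-2d$, and $(c+d)+2(c-2d)=3(c-d)$ is a nonconstant solution in $A$.
\end{proof}

\section{Norms and Cubes}\label{sec:alg}

Let $p\equiv1\pmod3$ be prime and let $B\subseteq\F_p$ be a Behrend set. Write $\Nm$ and $\Tr$ for the norm and trace from $\F_{p^2}$ to $\F_p$. The norm vanishes only at zero, and
\begin{equation}\label{eq:norm}
\Nm(c\pm d)=\Nm(c)+\Nm(d)\pm\Tr(cd^{\,p}).
\end{equation}
Choosing a basis of $\F_{p^2}$, we regard $X=\F_{p^2}\times B\times B$ as a subset of $\F_p^4$. For $m=(x,b,b')\in X$ put
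\[g_1(m)=\Nm(x)+b^3,\qquad g_2(m)=\Nm(x)+(b')^3,\]
and let $F_0=0$, $F_1=g_1$ and $F_2=g_1+g_2$.

\begin{lemma}\label{lem:blocktri}
If $m_1,m_2,m_3\in X$ satisfy $m_1+m_2=2m_3$ and $g_1(m_1)+g_2(m_2)=F_2(m_3)$, then $m_1=m_2=m_3$.
\end{lemma}
\begin{proof}
The three points have the same $b$ and the same $b'$, because $B$ is a Behrend set. Write their first coordinates as $x+d$, $x-d$ and $x$. By \eqref{eq:norm}, the second equation says $2\Nm(d)=0$, so $d=0$.
\end{proof}

\begin{lemma}\label{lem:blockgrid}
Put $Q_k(m)=(km,F_k(m))\in\F_p^5$. Suppose $s_i,t_j\in X$ and $y_i,z_j\in\F_p^5$ satisfy
\begin{equation}\label{eq:block}
y_i+Q_{i\oplus j}(s_i)=z_j+Q_{i\oplus j}(t_j)\qquad\text{for all }i,j\in\{0,1,2\}.
\end{equation}
Then the six points $s_i,t_j$ are equal.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:hex}, applied to the first four coordinates, the six points are the values of a hexagon $h$. Adding the three equations \eqref{eq:block} with $i\oplus j=k$ gives
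\[\sum_iy_i+\sum_iQ_k(s_i)=\sum_jz_j+\sum_jQ_k(t_j).\]
Comparing the cases $k=0,1,2$, we find $\partial g_1(h)=\partial g_2(h)=0$.

The norm contributes nothing to these two sums, by \eqref{eq:norm} and because the differences of a hexagon add up to zero. So if $(c;d_0,d_1,d_2)$ is the $b$-coordinate of $h$, then
\[0=\partial g_1(h)=\sum_j(6c^2d_j+2d_j^3)=6d_0d_1d_2.\]
By Lemma \ref{lem:distinct}, this coordinate of $h$ is trivial. The same argument with $g_2$ applies to the $b'$-coordinate.

On our six points we now have $F_k(m)=k\Nm(x)+\kappa_k$, where $\kappa_k$ depends only on $k$. These constants cancel from \eqref{eq:block}. By Lemma \ref{lem:hex}, the six pairs $(x,\Nm(x))$ are therefore the values $(c,\tau)\pm(d_j,\tau_j)$ of a hexagon in $\F_{p^2}\times\F_p$. For each $j$,
\[2\tau=\Nm(c+d_j)+\Nm(c-d_j)=2\Nm(c)+2\Nm(d_j).\]
Hence $\Nm(d_0)=\Nm(d_1)=\Nm(d_0+d_1)$.

Suppose this common value is nonzero, and put $\zeta=d_1/d_0$. Then $\Nm(\zeta)=\Nm(1+\zeta)=1$, so $\Tr(\zeta)=-1$ and $\zeta^2+\zeta+1=0$. Since $p\equiv1\pmod 3$, this makes $\zeta$ a primitive cube root of unity in $\F_p$. But then $\Nm(\zeta)=\zeta^2\neq1$. So the common value is zero, and every $d_j$ vanishes.
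\end{proof}

\section{Layered Codes}\label{sec:code}

We need a function $\phi$ for which any one value of a nontrivial hexagon $h$ can certify that $\partial\phi(h)\neq0$.

\begin{lemma}\label{lem:code}
Fix an integer $J\geq1$ and a real number $0<\rho<9/320$, and let $T$ be sufficiently large. Let $M\leq e^{\rho T}$ be odd and let $A\subseteq\Z/M\Z$ be a nonempty Behrend set. Then there are
\begin{itemize}
\item a map $\phi:A^J\to\Z^T$ with $\|\phi(a)\|_\infty<4^J/3$ for all $a$,
\item a set $\mathcal A\subseteq A^J$ with $|\mathcal A|\geq|A|^J/2$, and
\item vectors $\ell_0(a),\ldots,\ell_{J-1}(a)\in\{-1,1\}^T$ for each $a\in\mathcal A$,
\end{itemize}
with the following property. If $h$ is a nontrivial hexagon with values in $A^J$, and $a\in\mathcal A$ is one of its values, then $\langle\ell_j(a),\partial\phi(h)\rangle\neq0$ for some $j$.
\end{lemma}
\begin{proof}
Since $\sqrt{20\rho}<3/4$, we can choose $\tau>\sqrt{20\rho}$ and $\eta>0$ with $4\tau+\eta<3$. For $0\leq j<J$ and $\alpha\in A$, choose $\sigma_j(\alpha)\in\{-1,1\}^T$ uniformly and independently. For $a=(a_0,\ldots,a_{J-1})\in A^J$ put
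\[\phi(a)=\sum_{j<J}4^j\sigma_j(a_j),\qquad\ell_j(a)=\sigma_j(a_j).\]
The bound on $\|\phi(a)\|_\infty$ is immediate. Let $\mathcal A$ consist of those $a$ for which:
\begin{enumerate}
\item $|\langle\sigma_j(a_j),\sigma_i(a_i)\rangle|\leq\eta T$ whenever $i<j$;
\item $|\langle\sigma_j(a_j),\partial\sigma_i(h')-\sigma_i(a_i)\rangle|\leq\tau T$ whenever $i\leq j$ and $h'=(c;d_0,d_1,d_2)$ is a nontrivial hexagon with values in $A$ and $c+d_0=a_i$.
\end{enumerate}

We first estimate the size of $\mathcal A$. By Hoeffding's inequality \cite{Hoe}, a sum of $u$ independent uniform signs exceeds $t$ in absolute value with probability at most $2e^{-t^2/(2u)}$. Fix $a\in A^J$. The inner product in (1) is such a sum with $u=T$.

In (2), Lemma \ref{lem:distinct} shows that the other five values of $h'$ are distinct from each other and from $a_i$. Their images under $\sigma_i$, together with $\sigma_j(a_j)$, are therefore mutually independent, even when $i=j$. So the inner product in (2) is such a sum with $u=5T$. Given $a_i$, there are at most $M^2$ choices of $h'$. Consequently
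\[\mathbb P(a\notin\mathcal A)\leq2J^2\left(e^{-\eta^2T/2}+e^{2\rho T-\tau^2T/10}\right).\]
This tends to zero as $T\to\infty$, because $\tau^2>20\rho$. We fix an outcome with $|\mathcal A|\geq|A|^J/2$.

Now let $h$ and $a$ be as in the statement. We may assume that $a$ is in the position $c+d_0$. Write $h_0,\ldots,h_{J-1}$ for the coordinates of $h$, and let $j$ be the largest index for which $h_j$ is nontrivial. A trivial $h_i$ has $\partial\sigma_i(h_i)=0$, so
\[\partial\phi(h)=\sum_{i\leq j}4^i\partial\sigma_i(h_i).\]
By (2) we have $\langle\ell_j(a),\partial\sigma_j(h_j)\rangle\geq(1-\tau)T$. By (1) and (2) we have $|\langle\ell_j(a),\partial\sigma_i(h_i)\rangle|\leq(\tau+\eta)T$ for $i<j$. Since $\sum_{i<j}4^i<4^j/3$, it follows that
\[\langle\ell_j(a),\partial\phi(h)\rangle\geq4^jT\left(1-\tau-\frac{\tau+\eta}3\right)>0.\qedhere\]
\end{proof}

\section{The Triple System}\label{sec:system}

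\subsection{Construction}

Fix $0<\rho<9/320$ and a prime $p\geq19$ with $p\equiv1\pmod3$. Let $B$ be a largest Behrend set in $\F_p$, and let $X$ be as in Section \ref{sec:alg}. Let $J$ be the largest integer with $4^J\leq p/4$.

For a large integer $D$, put $T=4D$. Let $M$ be the largest odd integer not exceeding $e^{\rho T}$, and let $A$ be a largest Behrend set in $\Z/M\Z$. Take $\phi$, $\mathcal A$ and the $\ell_j$ from Lemma \ref{lem:code}. Every hexagon $h$ with values in $A^J$ satisfies
\begin{equation}\label{eq:small}
\|\partial\phi(h)\|_\infty<2\cdot4^J\leq p/2.
\end{equation}

For $m\in X^D\subseteq\F_p^T$, let $\tilde m\in\{0,\ldots,p-1\}^T$ be its integer representative. For each $a\in\mathcal A$, classify the points of $X^D$ by the numbers
\[\lfloor4\tilde m_i/p\rfloor\quad(1\leq i\leq T)\qquad\text{and}\qquad\langle\ell_j(a),\tilde m\rangle\quad(0\leq j<J),\]
and let $Y_a$ be a largest class. Then
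\begin{equation}\label{eq:Ysize}
|Y_a|\geq\frac{(p^2|B|^2)^D}{4^T(2pT)^J}.
\end{equation}
Moreover, any two points $m,m'\in Y_a$ satisfy
\begin{equation}\label{eq:Y}
\|\tilde m'-\tilde m\|_\infty<p/4\qquad\text{and}\qquad\langle\ell_j(a),\tilde m'-\tilde m\rangle=0\ \text{ for all }j.
\end{equation}

A \emph{parameter} is a pair $\xi=(a,m)$ with $a\in\mathcal A$ and $m\in Y_a$. Let
\[\Gamma=(\Z/M\Z)^J\times\F_p^T\times\F_p^D.\]
We refer to the three factors as the first, second and third \emph{components}. Applying $F_k$ to each of the $D$ blocks of $m$, and reducing $\phi(a)$ modulo $p$, define
\[P_0(\xi)=(0,0,0),\qquad P_1(\xi)=(a,\,m,\,F_1(m)),\qquad P_2(\xi)=(2a,\,2m+\phi(a),\,F_2(m)).\]

\begin{definition}
The system $H$ has three copies of $\Gamma$ as its vertex classes. For every $y\in\Gamma$ and every parameter $\xi$, it has the edge $E$ with $E[k]=y+P_k(\xi)$ for $k=0,1,2$.
\end{definition}

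\begin{lemma}\label{lem:linear}
The system $H$ is linear, has $|\Gamma|\sum_{a\in\mathcal A}|Y_a|$ edges, and contains no triangle.
\end{lemma}
\begin{proof}
For $k\neq l$, the first component of $P_k(\xi)-P_l(\xi)$ is $(k-l)a$, which determines $a$. The second component then determines $m$. So any two vertices of an edge determine $\xi$ and $y$. This proves the first two assertions.

The three intersection vertices of a triangle lie in different classes, since any two of them share an edge. Call them $w_k\in V_k$. Let $\xi_1,\xi_2,\xi_3$ be the parameters of the edges through $\{w_0,w_1\}$, $\{w_1,w_2\}$ and $\{w_0,w_2\}$ respectively. Then
\[P_1(\xi_1)+P_2(\xi_2)-P_1(\xi_2)=P_2(\xi_3).\]
Since $A$ is a Behrend set, the first component shows that the three parameters have the same $a$. The terms $\phi(a)$ therefore cancel. Lemma \ref{lem:blocktri}, applied to each block, now gives $\xi_1=\xi_2=\xi_3$. But intersecting edges with the same parameter are equal, a contradiction.
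\end{proof}

\subsection{Grids and Twins}

Put $(\omega_0,\omega_1,\omega_2)=(1,-2,1)$. The next lemma computes the gap between the ends of an open grid.

\begin{lemma}\label{lem:gap}
Suppose six edges $R_i,C_j$ of $H$ satisfy \eqref{eq:grid} for all $(i,j)\neq(i_0,j_0)$. Put $k=i_0\oplus j_0$ and
\[C_{j_0}[k]-R_{i_0}[k]=(\delta_1,\delta_2,\delta_3).\]
Then $\delta_1=0$, the first entries $a$ of the six parameters are the values of a hexagon $h$, and $\omega_k\delta_2\equiv\partial\phi(h)\pmod p$.
\end{lemma}
\begin{proof}
Write $a(E)$ for the first entry of the parameter of $E$. Since $\sum_l\omega_l=\sum_ll\omega_l=0$, the element $\sum_l\omega_lE[l]$ has first component $0$ and second component $\phi(a(E))$. Add these elements over the columns and subtract them over the rows. The result is
\[\sum_{i,j}\omega_{i\oplus j}\bigl(C_j[i\oplus j]-R_i[i\oplus j]\bigr)=\omega_k(\delta_1,\delta_2,\delta_3).\]
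Hence $\delta_1=0$, because $M$ is odd, and
\[\omega_k\delta_2\equiv\sum_j\phi(a(C_j))-\sum_i\phi(a(R_i))\pmod p.\]
All nine equations \eqref{eq:grid} now hold in the first component. By Lemma \ref{lem:hex} there is a hexagon $h$ whose values $c+d_j$ are the $a(C_j)$ and whose values $c-d_j$ are the $a(R_i)$. The right side above is therefore $\partial\phi(h)$.
\end{proof}

\begin{lemma}\label{lem:nogrid}
The system $H$ contains no grid.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:gap} to a grid, with any $(i_0,j_0)$. Here $\delta_2=0$, so $\partial\phi(h)\equiv0\pmod p$, and then $\partial\phi(h)=0$ by \eqref{eq:small}. The values of $h$ lie in $\mathcal A$, so $h$ is trivial by Lemma \ref{lem:code}.

All six edges thus have the same $a$, and the terms $\phi(a)$ cancel from \eqref{eq:grid}. In each block, what remains in the second and third components is \eqref{eq:block}. By Lemma \ref{lem:blockgrid} the six parameters are equal. Then $R_0$ and $C_0$ intersect and have the same parameter, so they coincide, a contradiction.
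\end{proof}

\begin{lemma}\label{lem:notwin}
No open grid in $H$ has a twin.
\end{lemma}
\begin{proof}
Let $E'$ be a twin, with $E$, $k$ and $l$ as in the definition. Let $\xi=(a,m)$ and $\xi'=(a',m')$ be the parameters of $E$ and $E'$. In the notation of Lemma \ref{lem:gap},
\[\bigl(P_k(\xi')-P_l(\xi')\bigr)-\bigl(P_k(\xi)-P_l(\xi)\bigr)=E'[k]-E[k]=\pm(0,\delta_2,\delta_3).\]
The first component gives $a'=a$, so $m$ and $m'$ both lie in $Y_a$. The second gives $(k-l)(m'-m)=\pm\delta_2$. Multiplying by $\omega_k$, we obtain
\[\omega_k(k-l)(\tilde m'-\tilde m)\equiv\pm\partial\phi(h)\pmod p.\]

For every $k\neq l$ we have $|\omega_k(k-l)|\in\{1,2\}$. By \eqref{eq:small} and \eqref{eq:Y}, all entries on both sides are less than $p/2$ in absolute value. So the congruence is an equality of integer vectors. The second part of \eqref{eq:Y} now gives $\langle\ell_j(a),\partial\phi(h)\rangle=0$ for every $j$.

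Since $a\in\mathcal A$ is a value of $h$, Lemma \ref{lem:code} shows that $h$ is trivial. Then $\partial\phi(h)=0$, so $m'=m$. The edges $E$ and $E'$ intersect and have the same parameter, so they coincide, a contradiction.
\end{proof}

It remains to count the edges.

\begin{mainagain}
Let $\gamma=9/(80\log4)$ and $\theta=2-1/(5+\gamma)=1.8031\ldots$. There are linear tripartite $3$-uniform hypergraphs with $n$ vertices and at least $n^{\theta-o(1)}$ edges in which no seven edges span at most eleven vertices. In particular, $f(n;11,7)\geq n^{1.803}$ for all large $n$.
\end{mainagain}
\begin{proof}
By Lemmas \ref{lem:seven}, \ref{lem:linear}, \ref{lem:nogrid} and \ref{lem:notwin}, no seven edges of $H$ span at most eleven vertices.

Keep $p$ and $\rho$ fixed and let $D\to\infty$. The system has $3|\Gamma|$ vertices, where
\[\log|\Gamma|=D(4\rho J+5\log p)+O(1).\]
By Lemma \ref{lem:behrend}, Lemma \ref{lem:code} and \eqref{eq:Ysize},
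\[\log\sum_{a\in\mathcal A}|Y_a|\geq D\bigl(4\rho J+2\log p+2\log|B|-4\log4\bigr)-o(D).\]
Consecutive values of $D$ change $|\Gamma|$ by a bounded factor. After adding isolated vertices, we therefore have for every large $n$ a system on $n$ vertices with at least $n^{\theta(p,\rho)-o(1)}$ edges, where
\[\theta(p,\rho)=1+\frac{4\rho J+2\log p+2\log|B|-4\log4}{4\rho J+5\log p}.\]

Finally, let $p\to\infty$ through the primes congruent to $1$ modulo $3$, and let $\rho$ increase to $9/320$. Then $\log|B|/\log p\to1$ and $4\rho J/\log p\to\gamma$. Hence
\[\theta(p,\rho)\longrightarrow1+\frac{4+\gamma}{5+\gamma}=\theta.\]
So every exponent below $\theta$ is attained for all sufficiently large $n$, which proves the theorem.
\end{proof}

\section{Conclusion}

The gain over the algebraic part comes entirely from Lemma \ref{lem:code}. There, vectors ranging over a box with roughly $4^{JT}$ points protect roughly $e^{\rho JT}$ new parameters. We have not tried to optimize the code, and a better rate would improve the exponent. It would be interesting to know the best possible rate.

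The argument does not improve the bounds for $f(n;9,5)$ or $f(n;10,6)$. It tolerates open grids and acts only when a seventh edge repeats the value $a$ of an earlier one. Conjecture \ref{conj} remains open for $e=5$, $6$ and $7$.

\begin{thebibliography}{99}

\bibitem{Beh} F.~A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. U.S.A.} 32 (1946), 331--332.

\bibitem{BES} W.~G. Brown, P. Erd\H{o}s and V.~T. S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

\bibitem{Cov} T.~M. Cover, Broadcast channels, \emph{IEEE Trans. Inform. Theory} 18 (1972), 2--14.

\bibitem{FS} J. F\"uhrer and J. Solymosi, Caps and wickets, 2024.

\bibitem{FR} Z. F\"uredi and M. Ruszink\'o, Uniform hypergraphs containing no grids, \emph{Adv. Math.} 240 (2013), 302--324.

\bibitem{GS} L. Gishboliner and A. Shapira, Constructing dense grid-free linear $3$-graphs, \emph{Proc. Amer. Math. Soc.} 150 (2022), 69--74.

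\bibitem{GL} W.~T. Gowers and J. Long, The length of an $s$-increasing sequence of $r$-tuples, \emph{Combin. Probab. Comput.} 30 (2021), 686--721.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JMMS} O. Janzer, A. Methuku, A. Milojevi\'c and B. Sudakov, Power saving for the Brown--Erd\H{o}s--S\'os problem, \emph{Discrete Analysis} (2025).

\bibitem{KSW} X. Kong, C. Shangguan and X. Wang, A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem, arXiv:2611.05261.

\bibitem{RS} I.~Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in \emph{Combinatorics}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 939--945.

\bibitem{SS} G.~N. S\'ark\"ozy and S. Selkow, An extension of the Ruzsa--Szemer\'edi theorem, \emph{Combinatorica} 25 (2005), 77--84.

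\bibitem{Vaj} V. Vajpeyi, Extremal bounds for the Gowers--Long problem through norm graphs, arXiv:2612.42094.

\end{thebibliography}

\end{document}
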